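\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\T}{\mathcal{T}}

\title{ALL SINGULAR VECTORS OF A TENSOR CAN BE REAL:\\ A VARIATIONAL CONSTRUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedland and Ottaviani counted the complex singular vector tuples of a generic tensor. We show that in every format, partially symmetric formats included, there is an open set of real tensors for which all of these tuples are real. The signs of the entries may be prescribed. The proof degenerates the multilinear Rayleigh quotient and reads off its critical points from a special triangulation of a product of simplices. As an application, we determine the maximum number of regular totally mixed Nash equilibria of a game with a common payoff.
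\end{abstract}

\section{INTRODUCTION}

A generic $m\times n$ matrix $A$ has $\min(m,n)$ pairs of singular vectors, up to scaling. If $A$ is real, then so are all of these pairs, and they are critical points of the quotient
\[
\x^{\intercal}A\y/(\lVert\x\rVert_2\lVert\y\rVert_2).
\]
For matrices, therefore, the algebraic problem and the real variational problem have the same number of solutions.

Lim \cite{Lim} defined the singular vectors of a tensor by putting a multilinear functional in the numerator of this quotient and a product of norms in the denominator. For the $l^2$-norm, Friedland and Ottaviani \cite{FO} found the number of complex solutions of the resulting equations. It is $37$ for a generic $3\times3\times3$ tensor and $k!$ for a generic $2\times\dots\times2$ tensor of order $k$. These solutions need not be real, and the average number of real ones is studied in \cite{DH}. The complex count is an upper bound for the number of real singular vector tuples of a generic real tensor. The question is whether this bound is attained.

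The corresponding question for symmetric tensors has been answered. Their eigenvectors \cite{Lim,Qi} were counted by Cartwright and Sturmfels \cite{CS}. Abo, Seigal and Sturmfels \cite[Conjecture 6.5]{ASS} conjectured that all of them can be real, and Kozhasov \cite{K} proved this, even with traceless tensors. His induction perturbs a polynomial of high degree in a single coordinate, which is not available for a functional that has degree one in every coordinate. Small nonsymmetric formats can be checked directly; for example, a diagonal $2\times2\times2$ tensor has six real tuples (cf.\ \cite{RS}). To our knowledge the question has remained open for general formats, even for tensors of order three and for $2\times\dots\times2$ tensors.

We will show that the bound is attained in every format (Theorem~\ref{thm:main}). We work with the quotient itself rather than with the equations for its critical points. When the coordinates are rescaled at widely separated rates, the numerator and the denominator decouple on each cell of a product of projective spaces. What remains is to find one polynomial that has the largest possible number of real critical points on all cells simultaneously. Since the norms play almost no part in this, the same number of real tuples is obtained for any differentiable norms.

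The polynomial will come from Viro's method \cite{V}. Sturmfels \cite{St} used this method, with unimodular triangulations, to produce sparse systems whose roots are all real. The equations of a gradient system share their coefficients, so his theorem does not apply here. The version for critical points, our Proposition~\ref{prop:viro}, is essentially due to Shustin \cite{Sh} (see also \cite{IS}). It requires the facet hyperplanes of a simplex to miss the origin, and in our problem each cell has a different origin. The main new ingredient is a triangulation that suits all of these origins at once (Proposition~\ref{prop:tri}). It is modelled on Stanley's triangulation of the cube \cite{Stan}, and is built with standard tools for alcoved polytopes and their products \cite{LP,HPPS}.

\section{TENSORS AND RAYLEIGH QUOTIENTS}

Fix $\n=(n_1,\dots,n_k)$ and $\dd=(d_1,\dots,d_k)$ with $n_i\ge0$ and $d_i\ge1$. We write $\x=(\x_1,\dots,\x_k)$, where $\x_i=[x_{i0},\dots,x_{in_i}]^{\intercal}\in\R^{n_i+1}$. A \textit{tensor of format} $(\n,\dd)$ is a polynomial $A(\x)$ that is homogeneous of degree $d_i$ in $\x_i$ for each $i$. If all $d_i=1$, this is the multilinear functional
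\[
A(\x)=\sum\nolimits_{j_1,\dots,j_k}a_{j_1\cdots j_k}\,x_{1j_1}\cdots x_{kj_k}
\]
of an arbitrary array $\llbracket a_{j_1\cdots j_k}\rrbracket\in\R^{(n_1+1)\times\dots\times(n_k+1)}$. If $k=1$, it is a symmetric tensor. In general it is a partially symmetric tensor, whose entries are positive multiples of the coefficients of $A$.

Give each $\R^{n_i+1}$ a norm that is continuously differentiable away from $\mathbf0$, such as an $l^p$-norm with $1<p<\infty$. The \textit{Rayleigh quotient}
\[
R_A(\x):=\frac{\lvert A(\x)\rvert}{\lVert\x_1\rVert^{d_1}\cdots\lVert\x_k\rVert^{d_k}}
\]
is a function on $X:=\R\mathbb{P}^{n_1}\times\dots\times\R\mathbb{P}^{n_k}$. Following \cite{Lim}, a critical point of $R_A$ is called a \textit{real singular tuple}, and the value of $R_A$ there is its \textit{singular value}. We will only count those with $A(\x)\neq0$. For $l^2$-norms, a real singular tuple satisfies
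\begin{equation}\label{eq:sing}
\nabla_{\x_i}A(\x)\in\mathbb{C}\,\x_i,\qquad i=1,\dots,k.
\end{equation}
A solution of \eqref{eq:sing} in $\mathbb{C}\mathbb{P}^{n_1}\times\dots\times\mathbb{C}\mathbb{P}^{n_k}$ is called a \textit{complex singular tuple}.

The theorem of Friedland and Ottaviani \cite[Theorems 1 and 12]{FO} is as follows. Let $h_1,\dots,h_k$ be indeterminates and put $\hat h_i:=d_1h_1+\dots+d_kh_k-h_i$. Outside a proper algebraic subset, every complex tensor of format $(\n,\dd)$ has exactly $c(\n,\dd)$ complex singular tuples, where $c(\n,\dd)$ is the coefficient of $h_1^{n_1}\cdots h_k^{n_k}$ in
\[
\prod\nolimits_{i=1}^k\bigl(h_i^{n_i}+\hat h_ih_i^{n_i-1}+\dots+\hat h_i^{n_i}\bigr).
\]
Tensors outside that subset will be called \textit{generic}. Expanding the product gives (cf.\ \cite{EZ})
\begin{equation}\label{eq:sum}
c(\n,\dd)=\sum\nolimits_{\alpha\le\n}\nu(\alpha).
\end{equation}
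Here $\alpha$ runs over integer vectors with $0\le\alpha_i\le n_i$, and $\nu(\alpha)$ is the coefficient of $h_1^{\alpha_1}\cdots h_k^{\alpha_k}$ in $\hat h_1^{\alpha_1}\cdots\hat h_k^{\alpha_k}$. Write $\lvert\alpha\rvert:=\sum_i\alpha_i$. By the binomial theorem,
\begin{equation}\label{eq:nu}
\nu(\alpha)=\sum_{\beta\le\alpha}(-1)^{\lvert\alpha\rvert-\lvert\beta\rvert}\,V(\beta)\prod_{i=1}^k\binom{\alpha_i}{\beta_i},
\qquad V(\beta):=\lvert\beta\rvert!\,\prod_{i=1}^k\frac{d_i^{\beta_i}}{\beta_i!}.
\end{equation}

The same vectors $\alpha$ index a decomposition of $X$ into cells. The cell $X_\alpha\cong\R^{\lvert\alpha\rvert}$ consists of the points with
\begin{equation}\label{eq:cell}
\x_i=[y_{i0},\dots,y_{i,\alpha_i-1},1,0,\dots,0]^{\intercal},\qquad i=1,\dots,k.
\end{equation}
For a tensor $f$, we let $f_\alpha(\y)$ be the polynomial obtained by this substitution. We will find $\nu(\alpha)$ real singular tuples for each cell.

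\section{TRIANGULATIONS OF PRODUCTS OF SIMPLICES}

The exponents of a tensor of format $(\n,\dd)$ are the lattice points of the product of simplices
\[
P:=\bigl\{(b_{ij})\bigm| b_{ij}\ge0,\ b_{i0}+\dots+b_{in_i}=d_i\text{ for all }i\bigr\}.
\]
For $\alpha\le\n$, let $P_\alpha$ be the face on which $b_{ij}=0$ whenever $j>\alpha_i$. Let $v_\alpha$ be its vertex with $b_{i\alpha_i}=d_i$ for all $i$. The monomials that survive in $f_\alpha$ are those in $P_\alpha$, and $v_\alpha$ gives the constant term.

A real function $w$ on the lattice points of a lattice polytope \textit{induces} a subdivision, whose cells are the projections of the lower faces of the convex hull of the graph of $w$. A triangulation is \textit{unimodular} if the vertices of each maximal simplex form an affine basis for the integer points of the affine hull of the polytope. We need three standard facts \cite[Section 2.3]{DRS}, \cite{LP}.
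\begin{itemize}
\item[(T1)] The subdivision induced by $w$ restricts, on each face, to the subdivision induced by the restriction of $w$. Unimodularity passes to faces.
\item[(T2)] For small $\varepsilon>0$, the subdivision induced by $w+\varepsilon W$ is obtained from that of $w$ by subdividing each cell according to the restriction of $W$.
\item[(T3)] The hyperplanes $z_i\in\Z$ and $z_i-z_j\in\Z$ cut $\R^M$ into unimodular simplices, called \textit{alcoves}. An open alcove is specified by the integer parts of the coordinates and the order of their fractional parts. On a polytope bounded by such hyperplanes, the triangulation by alcoves is induced by $\sum_iz_i^2+\sum_{i<j}(z_i-z_j)^2$.
\end{itemize}
For the last assertion, replace each square by its piecewise linear interpolant at the integers. This gives a convex function whose domains of linearity are the alcoves.

Only part (b) of the next proposition is used later. Part (a) is what carries the induction.

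\begin{proposition}\label{prop:tri}
There are a function $w$ inducing a unimodular triangulation $\T$ of $P$, and a total order $\prec$ on the lattice points of $P$, with the following property. Let $\alpha\le\n$, and let $T$ be a maximal simplex of the restriction of $\T$ to $P_\alpha$, with vertices $p_0\prec\dots\prec p_m$. Let $\lambda_0,\dots,\lambda_m$ be its barycentric coordinates, regarded as affine functions on the affine hull of $P_\alpha$. Then:
\begin{itemize}
\item[(a)] $\lambda_0(v_\alpha)+\dots+\lambda_j(v_\alpha)\ge1$ for $j=0,\dots,m$;
\item[(b)] if $\lambda_j(v_\alpha)=0$, then the facet of $T$ opposite $p_j$ lies in the relative boundary of $P_\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ the polytope is a point and the statement is trivial. Write $P=P'\times\Delta$, where $\Delta$ is the last factor, and let $w'$, $\T'$ and $\prec'$ be given for $P'$. Put $n=n_k$ and $d=d_k$. On $\Delta$ we use the lattice coordinates $s_r:=b_{k0}+\dots+b_{k,r-1}$, so that
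\[
\Delta=\{0\le s_1\le\dots\le s_n\le d\}.
\]

\textit{The triangulation and the order.} Number the lattice points of $P'$ as $0,\dots,K$ according to $\prec'$. Identify the point numbered $h$ with the vertex of
\[
\Sigma:=\{0\le U_1\le\dots\le U_K\le1\}
\]
whose first $h$ coordinates are $0$ and whose other coordinates are $1$. This identifies the lattice points of $P$ with those of $\Sigma\times\Delta$, and each simplex of $\T'$ with a face of $\Sigma$. Let $W$ be the function in (T3) for $\Sigma\times\Delta$, in the coordinates $(U,s)$, and set
\[
w(p,s):=w'(p)+\varepsilon W(p,s)
\]
with $\varepsilon>0$ small. The first summand induces the subdivision of $P$ into the products $T\times\Delta$ with $T\in\T'$. By (T1) and (T2), $w$ triangulates each of these as the alcoves triangulate the corresponding face of $\Sigma\times\Delta$. Hence $w$ induces a unimodular triangulation $\T$.

We order the lattice points $(p,s)$ of $P$ by increasing $s_1+\dots+s_n$. Ties are broken by comparing $p$ under $\prec'$, and any remaining ties are broken arbitrarily.

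\textit{The simplices in $P_\alpha$.} Write $\alpha=(\alpha',a)$. Then $P_\alpha=P'_{\alpha'}\times\Delta^a$, where $\Delta^a$ is the face of $\Delta$ on which $s_r=d$ for all $r>a$. A maximal simplex $S$ in $P_\alpha$ lies in $T\times\Delta^a$ for some maximal simplex $T$ in $P'_{\alpha'}$. Let $T$ have vertices $p_0\prec'\dots\prec'p_m$ and barycentric coordinates $\lambda_0,\dots,\lambda_m$, and put
\[
u_j:=\lambda_0+\dots+\lambda_{j-1},\qquad j=1,\dots,m+1.
\]
On $T$, each coordinate $U_i$ equals $0$, $1$, or one of $u_1,\dots,u_m$, and each of $u_1,\dots,u_m$ occurs. So $S$ is an alcove in the coordinates $u_1,\dots,u_m,s_1,\dots,s_a$. With $M=m+a$, this means that
\[
S=\{0\le z_1\le\dots\le z_M\le1\},
\]
where $z_1,\dots,z_M$ is an enumeration of
\[
u_1,\dots,u_m,\ s_1-c_1,\dots,s_a-c_a
\]
for some integers $c_r\ge0$, and the $u_j$ appear in their natural order. Put $s_0=c_0=0$, and extend the enumeration by $z_0:=s_0-c_0=0$ and $z_{M+1}:=u_{m+1}=1$.

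Call $z_h$ \textit{high} if it is one of the $u_j$, and \textit{low} if it is one of the $s_r-c_r$. At $v_\alpha$ we have $s_0=\dots=s_a=0$, while $u_j\ge1$ by the inductive hypothesis (a). Therefore
\begin{equation}\label{eq:gap}
z_h(v_\alpha)\ge1\ \text{ if $z_h$ is high},\qquad z_h(v_\alpha)\le0\ \text{ if $z_h$ is low}.
\end{equation}
The barycentric coordinates of $S$ are $\mu_h:=z_{h+1}-z_h$ for $h=0,\dots,M$. The vertex $q_h$ at which $\mu_h=1$ is given by $z_1=\dots=z_h=0$ and $z_{h+1}=\dots=z_M=1$.

\textit{Proof of \textup{(a)}.} Consider the step from $q_{h-1}$ to $q_h$. If $z_h$ is high, the component in $\Delta$ stays fixed and the component in $T$ advances to the next vertex. If $z_h$ is low, the sum $s_1+\dots+s_n$ drops by one.

Cut the list $q_0,\dots,q_M$ into runs, beginning a new run at each $q_h$ for which $z_h$ is low. Then $\prec$ lists the runs from last to first, and lists each run in its given order. Suppose that $q_h$ belongs to the run $q_e,\dots,q_{e'-1}$. The barycentric coordinates of $q_h$ and of the vertices preceding it under $\prec$ add up to
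\begin{equation}\label{eq:prefix}
(1-z_{e'})+(z_{h+1}-z_e).
\end{equation}
Here $z_e$ is low, and $z_{e'}$ is either low or the constant $1$. So $z_e\le0$ and $z_{e'}\le1$ at $v_\alpha$. If $h+1=e'$, then \eqref{eq:prefix} equals $1-z_e$, which is at least $1$ at $v_\alpha$. If $h+1<e'$, then $z_{h+1}$ is high, and \eqref{eq:prefix} is at least $z_{h+1}(v_\alpha)\ge1$ there.

\textit{Proof of \textup{(b)}.} Suppose that $\mu_h(v_\alpha)=0$. By \eqref{eq:gap}, $z_h$ and $z_{h+1}$ are both high or both low.

If both are high, they are $u_j$ and $u_{j+1}$ for some $j$, so $\mu_h=\lambda_j$. By the inductive hypothesis (b), the facet $\lambda_j=0$ of $T$ lies in the boundary of $P'_{\alpha'}$. Hence the facet $\mu_h=0$ of $S$ lies in the boundary of $P_\alpha$.

If both are low, say $z_h=s_r-c_r$ and $z_{h+1}=s_{r'}-c_{r'}$, then evaluation at $v_\alpha$ gives $c_r=c_{r'}$. Hence $\mu_h=s_{r'}-s_r$. This function is not constant and does not change sign on $P_\alpha$, so it can vanish only on the boundary.
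\end{proof}

We next count the simplices that will carry critical points. Dropping the coordinates $b_{ij}$ with $j\ge\alpha_i$ identifies $P_\alpha$ with
\[
Q_\alpha:=\bigl\{(b_{ij})_{j<\alpha_i}\bigm| b_{ij}\ge0,\ \textstyle\sum_jb_{ij}\le d_i\text{ for all }i\bigr\}\subset\R^{\lvert\alpha\rvert},
\]
and sends $v_\alpha$ to the origin. The normalized volume of $Q_\alpha$ is $V(\alpha)$, so this is the number of maximal simplices in any unimodular triangulation of it.

Call a triangulation of $Q_\alpha$ \textit{oblique} if every facet of a maximal simplex whose affine hull contains the origin lies in a coordinate hyperplane. The facets of $Q_\alpha$ through the origin are exactly those in coordinate hyperplanes. Thus Proposition~\ref{prop:tri}(b) says that $\T$ restricts to an oblique triangulation of every $Q_\alpha$.

Call a maximal simplex \textit{inner} if none of its facets lies in a coordinate hyperplane. In an oblique triangulation, all barycentric coordinates of the origin with respect to an inner simplex are non-zero. The alternating sum \eqref{eq:nu} is Kouchnirenko's Newton number \cite{Ko} of $Q_\alpha$, and it has the following interpretation.

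\begin{proposition}\label{prop:count}
An oblique unimodular triangulation of $Q_\alpha$ has exactly $\nu(\alpha)$ inner simplices.
\end{proposition}

\begin{proof}
Number the coordinate hyperplanes $H_1,\dots,H_{\lvert\alpha\rvert}$. For a set $J$ of indices, the face $Q_\alpha\cap\bigcap_{j\in J}H_j$ is a copy of some $Q_\beta$ with $\beta\le\alpha$. Each $\beta$ arises from $\prod_i\binom{\alpha_i}{\beta_i}$ sets $J$, all of size $\lvert\alpha\rvert-\lvert\beta\rvert$. We claim that exactly $V(\beta)$ maximal simplices have a facet in $H_j$ for every $j\in J$. The proposition then follows from \eqref{eq:nu} by inclusion--exclusion.

We prove the claim, for all $\alpha$, by induction on $\lvert J\rvert$. It holds for $J=\varnothing$. Otherwise choose $j\in J$. The map $T\mapsto F:=T\cap H_j$ is a bijection from the maximal simplices with a facet in $H_j$ to the maximal simplices of the face $Q_\alpha\cap H_j$. Let $q$ be the vertex of $T$ outside $F$. The facets of $T$ other than $F$ are the sets $\operatorname{conv}(G,q)$, where $G$ is a facet of $F$.

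Suppose that the affine hull of $G$ contains the origin. By obliqueness, $\operatorname{conv}(G,q)$ lies in some $H_l$, and $l\ne j$ because $q\notin H_j$. In particular $G\subset H_l$, so the triangulation of $Q_\alpha\cap H_j$ is again oblique.

Now suppose that $G\subset H_i$ for a given $i\ne j$. Then the affine hull of $G$ is $H_i\cap H_j$, so the preceding paragraph applies, and its index $l$ must be $i$. Therefore $T$ has a facet in $H_i$ if and only if $F$ does. The claim follows by applying the inductive hypothesis to $Q_\alpha\cap H_j$ and $J\setminus\{j\}$.
\end{proof}

\section{CRITICAL POINTS ON THE CELLS}

Fix $w$ as in Proposition~\ref{prop:tri}, and choose arbitrary non-zero real numbers $\gamma_b$, one for each lattice point $b$ of $P$. For $t>0$, consider the tensor
\begin{equation}\label{eq:f}
f(\x):=\sum\nolimits_b\gamma_b\,t^{w(b)}\,\x^b .
\end{equation}

\begin{proposition}\label{prop:viro}
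Let $t>0$ be sufficiently small. Then for every $\alpha\le\n$, the polynomial $f_\alpha$ has at least $\nu(\alpha)$ nondegenerate real critical points at which it does not vanish.
\end{proposition}

\begin{proof}
There are finitely many $\alpha$, so we may fix one. Put $N=\lvert\alpha\rvert$. If $N=0$, then $f_\alpha$ is a non-zero constant on a single point and $\nu(\alpha)=1$. So let $N\ge1$, and index the terms of $f_\alpha$ by the lattice points of $Q_\alpha$.

Let $T$ be an inner simplex, with vertices $b_0,\dots,b_N$. By (T1) there is an affine function $\ell(b)=\kappa+\langle\mathbf m,b\rangle$ that equals $w$ at these vertices and is smaller than $w$ at all other lattice points of $Q_\alpha$. Substitute $y_j=t^{-m_j}z_j$. As $t\to0$, coefficient by coefficient,
\[
t^{-\kappa}f_\alpha(\y)=\sum\nolimits_b\gamma_b\,t^{w(b)-\ell(b)}\z^b\ \longrightarrow\ g(\z):=\sum\nolimits_{h=0}^N\gamma_{b_h}\z^{b_h}.
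\]

Let $\lambda_0,\dots,\lambda_N$ be the barycentric coordinates of the origin, so that $\sum_h\lambda_hb_h=\mathbf0$ and $\sum_h\lambda_h=1$. None of them is zero. Since $T$ is unimodular, the matrix with rows $(b_h,-1)$ is invertible over $\Z$. Hence $(\z,\rho)\mapsto(\z^{b_h}/\rho)_{h=0}^N$ is a bijection of $(\R\setminus\{0\})^{N+1}$ onto itself, and the equations
\[
\gamma_{b_h}\z^{b_h}=\rho\lambda_h,\qquad h=0,\dots,N,
\]
have a real solution $(\z_*,\rho)$ with non-zero entries. We have $g(\z_*)=\rho\ne0$. In the coordinates $\log\lvert z_j\rvert$, the gradient of $g$ at $\z_*$ is $\rho\sum_h\lambda_hb_h=\mathbf0$, and its Hessian is $\rho\sum_h\lambda_hb_hb_h^{\intercal}$.

Let $\mathbf u$ lie in the kernel of this Hessian, so that $\sum_h\lambda_h\langle b_h,\mathbf u\rangle b_h=\mathbf0$. Every linear relation among $b_0,\dots,b_N$ is a multiple of $(\lambda_0,\dots,\lambda_N)$. As no $\lambda_h$ vanishes, $\langle b_h,\mathbf u\rangle$ is independent of $h$. The $b_h$ span $\R^N$ affinely, so $\mathbf u=\mathbf0$.

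Thus $\z_*$ is nondegenerate, and it persists when the coefficients of $g$ are slightly perturbed. For small $t$ we obtain a nondegenerate real critical point $\y$ of $f_\alpha$ with $f_\alpha(\y)\ne0$, and $\log\lvert y_j\rvert/\log t\to-m_j$ as $t\to0$. The slope $\mathbf m$ determines $T$, because the vertices of $T$ are the minimizers of $w(b)-\langle\mathbf m,b\rangle$. So different inner simplices give different critical points for small $t$. There are $\nu(\alpha)$ of them by Proposition~\ref{prop:count}.
\end{proof}

\section{REAL SINGULAR VALUES AND SINGULAR VECTORS}

We now turn the critical points of the polynomials $f_\alpha$ into critical points of a single Rayleigh quotient. Fix $t$ as in Proposition~\ref{prop:viro}. For $\delta>0$, let $D_\delta$ be the rescaling $x_{ij}\mapsto\delta^jx_{ij}$, and put
\[
A_\delta(\x):=f(D_\delta\x).
\]
The coefficients of $A_\delta$ have the same signs as the $\gamma_b$.

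\begin{theorem}\label{thm:main}
Fix any format $(\n,\dd)$, and prescribe a sign for each coefficient.
\begin{itemize}
\item[(i)] For any norms that are continuously differentiable away from $\mathbf0$, there is a non-empty open set of real tensors with the prescribed signs, each of which has at least $c(\n,\dd)$ real singular tuples.
\item[(ii)] For $l^2$-norms, there is a non-empty open set of real tensors with the prescribed signs, each of which has exactly $c(\n,\dd)$ complex singular tuples, all of them real. These tuples are nondegenerate critical points of the Rayleigh quotient, and their singular values are positive and pairwise distinct.
\end{itemize}
In particular, for $l^2$-norms, the maximum number of nondegenerate real singular tuples of a real tensor of format $(\n,\dd)$ is exactly $c(\n,\dd)$.
\end{theorem}

\begin{proof}
Give the $\gamma_b$ the prescribed signs. Fix $\alpha\le\n$ and one of the $\nu(\alpha)$ critical points $\y_*$ of $f_\alpha$ from Proposition~\ref{prop:viro}. On the chart of $X$ where $x_{i\alpha_i}=1$ for all $i$, introduce coordinates $(\y,\xi)$ by
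\[
x_{ij}=\delta^{\alpha_i-j}y_{ij}\quad(j<\alpha_i),\qquad x_{ij}=\xi_{ij}\quad(j>\alpha_i).
\]
Then $D_\delta\x$ has $i$th component $\delta^{\alpha_i}\tilde\x_i$, where
\begin{equation}\label{eq:tilde}
\tilde x_{ij}=y_{ij}\quad(j<\alpha_i),\qquad\tilde x_{i\alpha_i}=1,\qquad\tilde x_{ij}=\delta^{j-\alpha_i}\xi_{ij}\quad(j>\alpha_i).
\end{equation}
Up to an additive constant, $\log R_{A_\delta}$ is therefore
\[
\Psi_\delta(\y,\xi):=\log\lvert f(\tilde\x)\rvert-\sum\nolimits_id_i\log\lVert\x_i\rVert.
\]
Both $\x$ and $\tilde\x$ are polynomials in $(\delta,\y,\xi)$, so this expression makes sense at $\delta=0$. There the variables separate:
\begin{equation}\label{eq:limit}
\Psi_0(\y,\xi)=\log\lvert f_\alpha(\y)\rvert-\sum\nolimits_id_i\log\phi_i(\xi_i),
\end{equation}
where $\phi_i(\xi_i)$ is the norm of the vector $[0,\dots,0,1,\xi_{i,\alpha_i+1},\dots,\xi_{in_i}]^{\intercal}$.

\textit{Proof of \textup{(i)}.} Choose a closed ball $B$ about $\y_*$ on which $f_\alpha$ has no zero and no other critical point. Take these balls small enough to be disjoint for different $\y_*$ with the same $\alpha$. Since $\y_*$ is nondegenerate, $\nabla\log\lvert f_\alpha\rvert$ has Brouwer degree $\pm1$ on $B$.

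Each $\phi_i$ is positive and convex, and tends to infinity with $\xi_i$. Choose a closed ball $B_i$ about $\mathbf0$ on whose boundary $\phi_i>\phi_i(\mathbf0)$. On that boundary, convexity gives
\[
\langle\xi_i,\nabla\phi_i(\xi_i)\rangle\ge\phi_i(\xi_i)-\phi_i(\mathbf0)>0,
\]
so $\nabla\log\phi_i$ has degree $1$ on $B_i$. By \eqref{eq:limit}, $\nabla\Psi_0$ has no zero on the boundary of $\Omega:=B\times B_1\times\dots\times B_k$, and it has degree $\pm1$ on $\Omega$. (Factors of dimension zero are omitted.)

As $\delta\to0$, we have $\nabla\Psi_\delta\to\nabla\Psi_0$ uniformly on $\Omega$. So for small $\delta$ the field $\nabla\Psi_\delta$ also has degree $\pm1$. With $\delta$ fixed, the same holds after $A_\delta$ is replaced by any sufficiently close tensor $A$. Hence $R_A$ has a critical point in $\Omega$, at which $A\ne0$.

It remains to check that different pairs $(\alpha,\y_*)$ give different points of $X$. Regard each ball $B$ as a subset of its cell $X_\alpha$ by \eqref{eq:cell}. These compact subsets of $X$ are pairwise disjoint. By \eqref{eq:tilde}, when $\delta$ is small, the bijection $D_\delta$ of $X$ carries $\Omega$ into an arbitrarily small neighborhood of $B$. So the regions $\Omega$ are pairwise disjoint in $X$ for small $\delta$. By \eqref{eq:sum}, there are $c(\n,\dd)$ of them.

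\textit{Proof of \textup{(ii)}.} Now $\log\phi_i=\frac12\log(1+\lVert\xi_i\rVert_2^2)$, so $(\y_*,\mathbf0)$ is a nondegenerate critical point of $\Psi_0$. Moreover, $\Psi_\delta$ is smooth in $(\delta,\y,\xi)$ near it. By the implicit function theorem, for small $\delta$ each region $\Omega$ contains a nondegenerate critical point of $R_{A_\delta}$. Fix such a $\delta$. These $c(\n,\dd)$ points stay distinct and nondegenerate, and vary smoothly, as $A$ ranges over a neighborhood $\mathcal U$ of $A_\delta$ in which the signs are unchanged.

Let $\sigma(A)>0$ be the singular value at one of these points, represented by unit vectors $\x_1,\dots,\x_k$. Because the point is critical, the differential of $\sigma$ is the functional $E\mapsto\pm E(\x)$ on the space of tensors. Distinct points of $X$ give linearly independent functionals. So two of the singular values can coincide only on a closed hypersurface in $\mathcal U$.

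Remove these hypersurfaces from $\mathcal U$, together with the non-generic tensors, which lie in a proper algebraic subset. A non-empty open set remains. Each tensor in it has exactly $c(\n,\dd)$ complex singular tuples, by the theorem of Friedland and Ottaviani, and we have exhibited that many real ones.

Finally, nondegenerate critical points of $R_A$ survive a small perturbation of $A$ to a generic tensor. So no real tensor has more than $c(\n,\dd)$ of them.
\end{proof}

For norms other than the $l^2$-norm, we do not claim that the number in (i) is the maximum.

When all $d_i=1$, the tensors $A_\delta$ have a simple form. The lattice points of $P$ are the multi-indices $(j_1,\dots,j_k)$. Put $M_l:=\prod_{r<l}(n_r+1)$. At the $i$th step in the proof of Proposition~\ref{prop:tri}, the point $(j_1,\dots,j_{i-1})$ is numbered $\sum_{l<i}M_l(n_l-j_l)$. The function $W$ equals $2\sum_{l<i}M_lj_lj_i$, plus a function of $(j_1,\dots,j_{i-1})$ alone and a function of $j_i$ alone. The last two are affine on each $T\times\Delta$ and may be dropped. So we may take
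\[
a_{j_1\cdots j_k}=\pm\,\delta^{\,j_1+\dots+j_k}\;t^{\,\sum_{l<i}\varepsilon_iM_lj_lj_i},
\]
with arbitrary signs. The positive parameters $\varepsilon_2,\dots,\varepsilon_k,t,\delta$ are chosen in this order, each sufficiently small in terms of the preceding ones.

\section{APPLICATIONS}

Consider the Frobenius distance from a real tensor $A$ to the non-zero real rank-one tensors. Its critical points are the tensors $A(\x)\,\x_1^{\otimes d_1}\otimes\dots\otimes\x_k^{\otimes d_k}$, where $\x$ is a real $l^2$-singular tuple of unit vectors \cite{FO,DH}. Theorem~\ref{thm:main} thus shows that the Euclidean distance degree \cite{DHOST} of rank-one approximation in the Frobenius norm is attained over the reals in every format. For instance, there are real $3\times3\times3$ tensors with $37$ critical rank-one approximations, and real $2\times\dots\times2$ tensors of order $k$ with $k!$ of them. These tensors may be taken to have positive entries. So positivity, which singles out a distinguished eigenvector in the multilinear Perron--Frobenius theory of \cite{Lim}, does not lower the maximum number of real singular tuples.

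Our second application uses only the largest cell. Take all $d_i=1$, and consider a game with $k$ players in which player $i$ has $n_i+1$ pure strategies. A Nash equilibrium is \textit{totally mixed} if every pure strategy has positive probability. Such equilibria are the interior solutions of the equations that make each player indifferent among all of that player's pure strategies. One is \textit{regular} if the Jacobian of these equations is nonsingular there.

McKelvey and McLennan \cite{MM} proved that a game has at most $\nu(\n)$ regular totally mixed equilibria, and that this bound is attained. Their construction chooses the payoffs of the players separately. We show that the bound is still attained when all players receive the same payoff, and hence also among potential games.

\begin{corollary}
The maximum number of regular totally mixed Nash equilibria of a game with a common payoff tensor of size $(n_1+1)\times\dots\times(n_k+1)$ is $\nu(\n)$.
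\end{corollary}

\begin{proof}
The upper bound is that of \cite{MM}. For the lower bound, take $f$ as in \eqref{eq:f} with $t$ small. The polynomial $f_{\n}(\y_1,\dots,\y_k)$ is affine in each $\y_i\in\R^{n_i}$, and it has $\nu(\n)$ nondegenerate real critical points by Proposition~\ref{prop:viro}.

For each $i$, choose a simplex in $\R^{n_i}$ whose interior contains the $i$th components of all these points. Call its vertices $\mathbf v_{i0},\dots,\mathbf v_{in_i}$, and define the common payoff by
\[
a_{j_1\cdots j_k}:=f_{\n}(\mathbf v_{1j_1},\dots,\mathbf v_{kj_k}).
\]
A mixed strategy $\x_i$ corresponds to the point $\y_i=\sum_jx_{ij}\mathbf v_{ij}$, and the expected payoff is then $f_{\n}(\y)$. The indifference equations become $\nabla f_{\n}=\mathbf0$, whose Jacobian is the Hessian of $f_{\n}$. So each of the $\nu(\n)$ critical points is a regular totally mixed equilibrium.
\end{proof}

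With two strategies for each player, this maximum is the number of derangements of $k$ objects.

\end{document}
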